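\documentclass[11pt]{amsart}
\usepackage[text={160mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Diag}{{\rm diag}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\He}{{\rm He}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}

\begin{document}

\title[Groups acting on cubic fivefolds and fourfolds]{A computer-free classification of the groups acting on cubic fivefolds and fourfolds}
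\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang, Yu and Zhu proved, with extensive computer calculations, that the finite groups acting faithfully on smooth cubic fivefolds are the subgroups of $20$ explicit groups. We give a proof that can be checked by hand. It uses normal subgroups and one inequality between dimensions of eigenspaces. The same argument gives the classification for cubic fourfolds and threefolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about finite groups of automorphisms of smooth complex cubic hypersurfaces. For surfaces the possible groups are classical (see \cite{Do12}). Wei--Yu \cite{WY20} found them for threefolds, using the computer-aided method of Oguiso--Yu \cite{OY19}, and Laza--Zheng \cite{LZ22} found the groups acting symplectically on fourfolds. Cyclic and abelian groups are studied in all dimensions in \cite{GL13}, \cite{Zh22}, \cite{GLM23}. The complete answers for fivefolds and fourfolds are due to Yang--Yu--Zhu \cite{YYZ24}, and our purpose is to give a simpler proof of their two theorems. The groups $\He$, $H$, $Y$, $Z$ below have orders $27$, $108$, $32$, $3$ and are defined in Section \ref{sec:not}.

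\begin{theorem}[{\cite[Theorem 1.1]{YYZ24}}]\label{thm:five}
The finite groups with a faithful action on some smooth cubic fivefold are, up to isomorphism, exactly the subgroups of the following groups.
\begin{center}\rm
\renewcommand\arraystretch{1.1}
\begin{tabular}{cccccc}
\hline
No.&group&order&No.&group&order\\ \hline
1&$C_3^6\rtimes S_7$&3674160&11&$C_{63}\rtimes C_6$&378\\
2&$H\times(C_3^3\rtimes S_4)$&69984&12&$C_3.M_{10}$&2160\\
3&$C_8\times(C_3\wr S_3)$&1296&13&$C_3\times S_7$&15120\\
4&$S_5\times(C_3\wr S_3)$&19440&14&$C_3\times Y$&96\\
5&$C_{48}\times S_3$&288&15&$C_3\times\PGL(2,7)$&1008\\
6&$\PSL(2,11)\times(C_3\wr C_2)$&11880&16&$C_3.A_7$&7560\\
7&$H\wr C_2$&23328&17&$C_3\times\GL(2,3)$&144\\
8&$C_8\times H$&864&18&$\He\rtimes\SL(2,3)$&648\\
9&$S_5\times H$&12960&19&$C_{64}$&64\\
10&$C_{96}$&96&20&$C_{43}\rtimes C_7$&301\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{YYZ24}}]\label{thm:four}
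The finite groups with a faithful action on some smooth cubic fourfold are, up to isomorphism, exactly the subgroups of the following groups.
\begin{center}\rm
\renewcommand\arraystretch{1.1}
\begin{tabular}{cccccc}
\hline
No.&group&order&No.&group&order\\ \hline
1&$C_3^5\rtimes S_6$&174960&9&$C_{21}\rtimes C_6$&126\\
2&$(H\times(C_3\wr S_3))/Z$&5832&10&$M_{10}$&720\\
3&$C_8\times(C_3\wr C_2)$&144&11&$S_7$&5040\\
4&$S_5\times(C_3\wr C_2)$&2160&12&$Y$&32\\
5&$C_{48}$&48&13&$\PGL(2,7)$&336\\
6&$C_3\times\PSL(2,11)$&1980&14&$\GL(2,3)$&48\\
7&$(H\wr C_2)/Z$&7776&15&$C_3^2\rtimes\SL(2,3)$&216\\
8&$C_{32}$&32&&&\\ \hline
\end{tabular}
\end{center}
\end{theorem}

The proof in \cite{YYZ24} first treats cubic forms that are sums of forms in separate variables, using \cite{WY20}. It then goes through the groups of order dividing $90720$, for the most part by computer. The recent finer classification for fourfolds (\cite{FZ26}, \cite{FWZ26}) is also computer-aided, and \cite{FWZ26} takes \cite{YYZ24} as an input.

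We outline our argument. We call a linear group \emph{partitionable} if it preserves \emph{some} smooth cubic form that is a sum of forms in separate variables, and permutes the summands. A group can be partitionable even if the form we started with is not such a sum. This happens whenever there is a non-scalar normal elementary abelian $3$-subgroup (Lemma \ref{lem:split}), so the large $3$-groups never have to be classified. What remains is a short list of unpartitionable groups in at most seven variables (Theorem \ref{thm:core}), which we read off from the generalized Fitting subgroup. Its components and its Sylow subgroups for primes $p\ge5$ move at least four of the variables, which leaves little room for anything else. Its $2$-part is controlled by Propositions \ref{prop:ab} and \ref{prop:nonab}.

The closest work in method is Zhu's classification for quartic threefolds \cite{Zhu26}, which builds on the block decompositions of \cite{YYZ25} and also avoids enumerating abstract groups. Lemma \ref{lem:split} is the cubic case of \cite[Lemma 5.4]{Zhu26}. Partitionability of forms comes from \cite{YYZ24}. We claim no novelty for the cubics in Subsection \ref{ss:ex} (see \cite{HM19}, \cite{YYZ24}, \cite{Ko25}, \cite{HLWZ25}), but we present them so that smoothness and invariance can be seen by hand.

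No step uses a computer, a result of \cite{YYZ24}, or the classification for cubic surfaces, threefolds or fourfolds. Besides textbook group theory, we quote only the classical facts in Section \ref{sec:not}, the symmetries of Klein's cubic threefold, and the standard description of the hexacode.

\section{Notation}\label{sec:not}

(2.1) We put $\xi_k=e^{2\pi\sqrt{-1}/k}$, $\omega=\xi_3$ and $i=\xi_4$. Throughout, $V$ is a complex vector space of dimension $n$, and $Z\subset\GL(V)$ is generated by the scalar $\omega$. A \emph{reflection} is an involution fixing a hyperplane. A cubic form $F$ on $V$ is \emph{smooth} if $dF(v)\ne0$ for all $v\neq0$, and $G_F$ is its stabilizer in $\GL(V)$. A sum of smooth forms in separate variables is smooth. A representation of a finite group is \emph{smooth} if it has a smooth invariant cubic form. A \emph{smooth group} of degree $n$ is a finite group $G$ with $Z\subseteq G\subseteq G_F$ for some smooth $F$.

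For smooth $F$ and $n\ge4$, the group $G_F$ is finite and $G_F/Z$ is the automorphism group of the hypersurface $F=0$ \cite{MM63}. So we must determine the groups $G/Z$ for smooth groups $G$ of degrees $7$ and $6$.

\medskip
(2.2) The non-abelian group $\He$ of order $27$ and exponent $3$ is $\F_3^2\times\F_3$ with the product $(v,s)(w,t)=(v+w,s+t+\det(v,w))$. The action on the first factor defines $\He\rtimes\SL(2,3)$. The automorphisms of $\He$ that are trivial on the centre form the group ${\rm Inn}(\He)\rtimes\SL(2,3)$. The group $Y\cong(C_8\times C_2)\rtimes C_2$ is generated in $\GL(2,\C)$ by the exchange of the coordinates and the matrices $\Diag(a,b)$ with $a^8=1$, $ab=\pm1$. We have $\PGL(2,7)\cong\PSL(3,2)\rtimes C_2$.

\medskip
(2.3) A smooth binary cubic is equivalent to $x^3+y^3$, with stabilizer $C_3\wr C_2=Z\times S_3$. Let $H\cong\He\rtimes C_4$ be the stabilizer of a ternary cubic with $j$-invariant $1728$. A smooth ternary cubic is either equivalent to the Fermat form, with stabilizer $C_3\wr S_3$, or has stabilizer conjugate to a subgroup of $H$ (see \cite[Section 3.1]{Do12}). In particular, a group with a faithful smooth representation of dimension $k\in\{1,2,3\}$ has a normal Sylow $3$-subgroup, and the quotient is cyclic of order dividing $2^{k-1}$.

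\medskip
(2.4) We write $O_p(G)$ for the largest normal $p$-subgroup and $G'$ for the commutator subgroup. A \emph{component} is a subnormal quasisimple subgroup. We use the following facts (see \cite{As00}).
\begin{enumerate}
\item[(a)] Distinct components commute. The product $F^*(G)$ of the components and the groups $O_p(G)$ contains its own centralizer.
\item[(b)] (Hall) A $3$-group whose characteristic abelian subgroups are all cyclic is cyclic, or a central product of a cyclic and an extraspecial group.
\item[(c)] (Gasch\"utz) A central $3$-subgroup that is a direct factor of a Sylow $3$-subgroup is a direct factor of the group.
\item[(d)] An automorphism $t$ of odd order of a $2$-group $Q$ is trivial if it is trivial on the factors of an invariant normal series. If $Q$ is abelian, then $Q=[Q,t]\times C_Q(t)$, and $t$ fixes no non-trivial element of any invariant section of $[Q,t]$.
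\end{enumerate}

\medskip
(2.5) By the work of Blichfeldt, Brauer, Lindsey and Wales (see \cite[Section 8.5]{Fe71}), a quasisimple group with centre of odd order that has a non-trivial irreducible representation of dimension at most $7$ is one of
\begin{gather*}
A_5,\ A_6,\ A_7,\ \PSL(2,7),\ \PSL(2,11),\ C_3.A_6,\ C_3.A_7,\\
A_8,\ \PSL(2,8),\ \PSL(2,13),\ \PSU(3,3),\ \PSU(4,2),\ {\rm Sp}(6,2).
\end{gather*}
(The cited list is that of primitive groups. In the imprimitive case the simple quotient embeds in $S_7$.) For the groups in the first row we use the characters and automorphism groups in \cite{Atlas}. Their outer automorphism groups are $2$-groups. The automorphisms of $C_3.A_6$ and $C_3.A_7$ that are trivial on the centre form the groups $M_{10}$ and $A_7$. The central extension $C_3.M_{10}$ containing $C_3.A_6$ is unique, since restriction to a subgroup of index $2$ is injective on $H^2(-,C_3)$.

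\section{Eigenspaces and partitionability}

In this section we record what smoothness says about eigenspaces, and apply it to normal $3$-subgroups. In the first two lemmas, a finite group $\Gamma$ acts on $V$ and preserves a smooth cubic form $F$. For a linear character $\chi$ we write $V_\chi$ for the eigenspace. The first lemma is a form of the usual smoothness tests (compare \cite[Section 3]{OY19}, \cite[Lemma 1.6]{GLM23}).

\begin{lemma}\label{lem:eig}
\begin{enumerate}
\item $\dim V_\chi\le\dim V_{\chi^{-2}}$. In particular, for $g\in\Gamma$ the multiplicity of an eigenvalue $\lambda$ is at most that of $\lambda^{-2}$.
\item If $\chi^3=1$, then $F|V_\chi$ is smooth. In particular, $F|V^\Gamma$ is smooth.
\item If $\Gamma$ is a $2$-group and $V\ne0$, then $V^\Gamma\ne0$.
\item If $g\in\Gamma$ and $g^3$ acts as $\omega^{\pm1}$, then $g$ has three eigenspaces of dimension $n/3$.
\end{enumerate}
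\end{lemma}

\begin{proof}
For $v\in V_\chi$, the linear form $dF(v)$ vanishes on the invariant complement of $V_{\chi^{-2}}$. So the derivatives of $F$ along a basis of $V_{\chi^{-2}}$ are quadratic forms on $V_\chi$ with no common zero other than $0$. This gives (1) and (2). For (3) we may assume that the action is faithful and $\Gamma\neq1$. A central involution $z$ has $V^z\ne0$ by (1), and we apply induction to $V^z$. In (4), the map $\lambda\mapsto\lambda^{-2}$ permutes the three possible eigenvalues cyclically.
\end{proof}

We refer to (1) as the \emph{eigenvalue inequality}. For $n\le7$ it shows that $-1$ has multiplicity at most $3$. For $k=1$, the next lemma is the familiar description of Eckardt points (see \cite{LPZ18}).

\begin{lemma}\label{lem:refl}
Suppose that $\Gamma$ contains $k$ commuting reflections which it permutes by conjugation. Write them as the sign changes of coordinates $x_1,\dots,x_k$, and let $L$ be their common fixed space. Then
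$$F=x_1^2\ell_1+\dots+x_k^2\ell_k+F|L$$
with independent linear forms $\ell_j$ on $L$. Their common kernel $L_0\subseteq L$ is a smooth subrepresentation of dimension $n-2k$.
\end{lemma}

\begin{proof}
The form $F$ is even in each $x_j$, so it has the stated shape, and $\Gamma$ permutes the $\ell_j$ up to scalars. Suppose that $y\in L_0$ and $d(F|L)(y)+\sum c_j\ell_j=0$. Then $dF$ vanishes at $(\sqrt{c_1},\dots,\sqrt{c_k},y)$, so $y=0$ and all $c_j=0$. This gives both the independence of the $\ell_j$ and the smoothness of $F|L_0$.
\end{proof}

\begin{definition}
A \emph{partition} of a smooth group $G\subset\GL(V)$ is a decomposition $V=V_1\oplus\dots\oplus V_r$ into non-zero subspaces permuted by $G$, together with smooth cubic forms $F_j$ on $V_j$ whose sum is $G$-invariant. We call $G$ \emph{partitionable} if it has a partition with $r\ge2$, and \emph{unpartitionable} otherwise.
\end{definition}

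\begin{lemma}[{cf. \cite[Lemma 5.4]{Zhu26}}]\label{lem:split}
A smooth group $G$ with a non-scalar normal elementary abelian $3$-subgroup $A$ is partitionable.
\end{lemma}

\begin{proof}
Let $F$ be a smooth invariant form. The group $G$ permutes the eigenspaces $V_\chi$ of $A$ and the forms $F|V_\chi$. These forms are smooth by Lemma \ref{lem:eig}(2).
\end{proof}

\begin{proposition}\label{prop:O3}
Let $G$ be unpartitionable of degree $4\le n\le7$. Then $O_3(G)=Z$, or $n=6$ and $O_3(G)$ is isomorphic to $C_9$ or $\He$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:split}, Hall's theorem applies to $O_3(G)$. There is no element of order $27$, by the eigenvalue inequality and because $-2$ has order $9$ modulo $27$. So the cyclic case follows from Lemma \ref{lem:eig}(4). An extraspecial factor of order $3^{1+2k}$ has centre $Z$, so all its constituents on $V$ have dimension $3^k$. Hence $k=1$ and $n=6$. A cyclic factor of order $9$ would have invariant eigenspaces of dimension $2$, so $|O_3(G)|=27$. Finally, the extraspecial group of exponent $9$ has a characteristic subgroup $C_3^2$.
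\end{proof}

Let a smooth group of degree $6$ have a normal subgroup $\He$ with centre $Z$. Then we can write $V=W\oplus W\oplus W$ with $\dim W=2$, so that $\He$ is generated by the cyclic shift of the summands and by $\Diag(1,\omega,\omega^2)$. The centralizer of $\He$ in $\GL(V)$ is the diagonally embedded $\GL(W)$.

\begin{lemma}\label{lem:He}
Let $G$ be such a group, with $C_G(\He)=Z$. Then $G\cong\He\rtimes\Gamma$, where $\Gamma\subseteq\SL(2,3)$ is the group induced on $\He/Z$.
\end{lemma}

\begin{proof}
By (2.2), $G/Z={\rm Inn}(\He)\rtimes\Gamma$. Let $M\subset G$ be the preimage of $\Gamma$, and let $g\in M$ lift an element of order $3$. Then $g$ commutes with a non-central $a\in\He$, so it acts on the smooth space $V^a$ of dimension $2$. Lemma \ref{lem:eig}(4) gives $g^3=1$. By Gasch\"utz's theorem, $M\cong Z\times\Gamma$.
\end{proof}

\section{Examples and reduction}

In this section we construct the smooth groups from which the two tables are built. We then reduce the classification to unpartitionable groups.

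\subsection{Examples}\label{ss:ex}

\begin{example}\label{ex:easy}
Consider the forms
$$x_1^2x_2+\dots+x_{n-1}^2x_n+x_n^3\qquad\text{and}\qquad K_n=x_1^2x_2+\dots+x_{n-1}^2x_n+x_n^2x_1\quad(n\ge4).$$
At a critical point, the equations $x_j\partial_jF=0$ force every monomial to vanish. Then the equations $\partial_jF=0$ force every variable to vanish, so both forms are smooth. The diagonal symmetries of the first form the group $Z\times C_{2^{n-1}}$. The diagonal symmetries and cyclic shifts of $K_n$ generate $C_{|(-2)^n-1|}\rtimes C_n$, which for $n=4,5,6,7$ is
\begin{equation}\label{eq:loop}
Z\times(C_5\rtimes C_4),\qquad Z\times(C_{11}\rtimes C_5),\qquad C_{63}\rtimes C_6,\qquad Z\times(C_{43}\rtimes C_7).
\end{equation}
Klein's form $K_5$ is invariant under $Z\times\PSL(2,11)$ (see \cite{Ad78}).

For $n=4,6$, the group $Z\times S_{n+1}$ preserves $\sum x_j^3$ on the hyperplane $\sum x_j=0$ of $\C^{n+1}$. At a critical point all $x_j^2$ are equal, and hence zero because $n+1$ is odd.
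\end{example}

The remaining examples have degree $6$. In the next two, $\nu$ is a general constant, so by Bertini's theorem every critical point has $t=0$.

\begin{example}[$Z\times Y$]
Let
$$F=x_1^2y_1+x_2^2y_2+(y_1^2+y_2^2)z+(y_1y_2+z^2)t+\nu t^3.$$
It is preserved by the exchange of the indices and by $\Diag(a,b,a^{-2},b^{-2},a^4,1)$ for $a^8=1$, $ab=\pm1$. At a critical point, $y_1^2+y_2^2=y_1y_2+z^2=0$ and $x_jy_j=x_j^2+2y_jz=0$. If $y\neq0$, then $y_1y_2z\ne0$, which contradicts the last equations. So $y=0$, and then $x=0$ and $z=0$.
\end{example}

\begin{example}[$Z\times\GL(2,3)$]
Let $U$ be a faithful two-dimensional representation of $\GL(2,3)$. The non-central involutions are reflections, so $\Sym^2U^*$ is the reflection representation of the quotient $S_4$. It has a basis $q_1,q_2,q_3$ on which the group acts by permutations and even sign changes. The quadratic relation among the $q_j$ has character $\det^{-2}=1$, so it is $\sum q_j^2=0$. Let variables $a_j$ transform like the $q_j$, let $t$ be invariant, and put
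$$F=\textstyle\sum a_jq_j+a_1a_2a_3+t\sum a_j^2+\nu t^3.$$
At a critical point, $\sum a_j^2=0$ and $q_j=-a_ka_l$ for $\{j,k,l\}=\{1,2,3\}$. Euler's formula on $U$ gives $\sum a_jq_j=0$. So all elementary symmetric functions of the $a_j^2$ vanish. Hence all $a_j$ and $q_j$ vanish, and the point is $0$.
\end{example}

\begin{example}[$\He\rtimes\SL(2,3)$]
Let $f=x^3+4y^3$ and $g=3x^2y$, and let $\tilde g$ be the symmetric trilinear form of $g$. With $w_j=(x_j,y_j)$, put
$$F=\sum_{j=0}^2f(w_j)+6\tilde g(w_0,w_1,w_2)=\sum_{j=0}^2(x_j^3+4y_j^3)+6(y_0x_1x_2+x_0y_1x_2+x_0x_1y_2).$$
At a critical point, $2y_j^2=-x_kx_l$ and $x_j^2=-2(x_ky_l+x_ly_k)$ for $\{j,k,l\}=\{0,1,2\}$. If, say, $x_0=0$, then $y_1=y_2=0$ and $(x_1x_2)^2=4x_1x_2y_0^2=-2(x_1x_2)^2$. Thus $y_0=0$ and the point is $0$. Otherwise let $m_j=y_j/x_j$, with elementary symmetric functions $e_1,e_2,e_3$. Then $8e_3^2=-1$ and
$$\tfrac14=m_j^2(m_k+m_l)=m_je_2-e_3 .$$
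Either $e_2=0$ and $e_3=-\frac14$, or the $m_j$ are equal and $e_3=\frac18$. Both contradict $8e_3^2=-1$, so $F$ is smooth.

The form $F$ is invariant under $\He$. Only $Z$ preserves both $f$ and $g$, so the centralizer of $\He$ in $G_F$ is $Z$. The substitution $w_j\mapsto\sum_k\omega^{jk}w_k$ has the effect of replacing $(f,g)$ by $(3f+6g,3f-3g)$. So does the substitution $(x,y)\mapsto(2y-x,x+y)$ in every $w_j$. Their quotient preserves $F$, normalizes $\He$ and has order $4$ on $\He/Z$. Multiplying $w_0$ by $\omega$ and then every $y_j$ by $\omega^2$ gives a symmetry of order $3$ on $\He/Z$. Elements of orders $4$ and $3$ generate $\SL(2,3)$, so by Lemma \ref{lem:He} the normalizer of $\He$ in $G_F$ is $\He\rtimes\SL(2,3)$.
\end{example}

\begin{example}[$Z\times\PGL(2,7)$]
This cubic appears in \cite[Theorem 1.2]{HLWZ25}. Regard $\F_7$ as the Fano plane whose lines are the translates of $\{1,2,4\}$, and let $V$ be the space of functions $x\colon\F_7\to\C$ with sum $0$. The operator
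$$(\sigma x)(p)=\bigl(x(1-p)+x(2-p)+x(4-p)\bigr)/\sqrt2$$
is an involution of $V$ which induces the duality automorphism of $\PSL(3,2)$. Hence $F=\sum_px(p)^3+\sum_p(\sigma x)(p)^3$ is invariant under $\PSL(3,2)\rtimes\langle\sigma\rangle\cong\PGL(2,7)$.

Write $x(p)=\sum_{j \bmod 6}y_j\xi_7^{(-2)^jp}$, and put $M_j=y_j^2y_{j+1}$, $P=y_0y_2y_4$, $Q=y_1y_3y_5$. Then $\sum x(p)^3=21(\sum M_j+2P+2Q)$. Up to $p\mapsto-p$, the operator $\sigma$ multiplies $y_j$ by $\theta^{(-1)^j}$, where $\theta=(-1+\sqrt{-7})/\sqrt8$. After rescaling the $y_j$ alternately by $\theta^{\mp1/2}$, the form $F$ is therefore a non-zero multiple of
$$\textstyle\sum M_j+a(P+Q),\qquad a=2(\theta-1+\theta^{-1})=-2-\sqrt2.$$
At a critical point, the equations $y_j\partial_jF=0$ determine the $M_j$ from $P$ and $Q$. They give $M_j=u$ for even $j$ and $M_j=v$ for odd $j$, where $aP=-(2u+v)$ and $aQ=-(u+2v)$. Also $u^3=P^2Q$ and $v^3=PQ^2$.

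If $PQ\ne0$, then $s=u/v$ satisfies $s^3(s+2)=2s+1$, that is, $(s-1)(s+1)^3=0$. Then $a^3=-(2s+1)(s+2)^2$ is $-27$ or $1$, which is false. If $PQ=0$, then all $M_j=0$. A coordinate $y_j\ne0$ would give $y_{j\pm1}=0$ and $\partial_{j+1}F\ne0$. So $F$ is smooth.
\end{example}

The last two examples lie in one pencil. The monomial automorphism group of the hexacode is $C_3.A_6$. It contains the permutations of three couples of coordinates and the flips of an even number of couples. Up to scalars, the words of weight six are $(1,1,\omega,\omega,\omega^2,\omega^2)$, its conjugate, and the four even flips of $(\omega,\omega^2,\omega,\omega^2,\omega,\omega^2)$ (see \cite[Chapter 11]{CS99}).

Identify $\F_4^\times$ with $\langle\omega\rangle$. Then $C_3.A_6$ acts on $\C^6$, and these words become mutually orthogonal linear forms $h_1,\dots,h_6$. The group preserves $\Phi=\sum x_j^3$ and $\Psi=\sum h_j^3$. Put
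$$F_\tau=(6\tau\Phi+\Psi)/12,\qquad q=\tau^2+3\tau+6.$$

\begin{lemma}\label{lem:pencil}
The form $F_\tau$ is smooth if $(\tau+1)(\tau+6)(\tau-2)(\tau-3)q\ne0$.
\end{lemma}

\begin{proof}
Write the couples as $(s_j+d_j,s_j-d_j)$ for $j=0,1,2$. Put $e=\sum s_j$, $u=\sum\omega^js_j$, $v=\sum\omega^{2j}s_j$ and $\ell_j=\tau s_j+e$. The $h_j$ are $2u$, $2v$ and $-e+\sqrt{-3}(\pm d_0\pm d_1\pm d_2)$ with an even number of minus signs. Expanding, we get
\begin{equation}\label{eq:pencil}
\begin{aligned}
F_\tau&=f+3\textstyle\sum\ell_jd_j^2-6\sqrt{-3}\,d_0d_1d_2,\\
9f&=(\tau-3)e^3+(\tau+6)(u^3+v^3)+6\tau euv,\\
27(\ell_0\ell_1\ell_2-f)&=q\,\bigl[(\tau+6)e^3+(\tau-3)(u^3+v^3)-3\tau euv\bigr].
\end{aligned}
\end{equation}
A form $Ae^3+B(u^3+v^3)+3Ceuv$ is smooth if $AB(AB^2+C^3)\ne0$. For $9f$ and for the bracket, $AB^2+C^3$ equals $9(\tau-2)q$ and $-27(\tau-2)$. So $f$ and $f-\ell_0\ell_1\ell_2$ are smooth. On $\ell_0=0$ we can write $e=\tau r$ and $u+v=-(\tau+3)r$. There
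$$4f=qr\bigl((\tau-3)(\tau+1)r^2-(u-v)^2\bigr),$$
which is smooth too.

Now consider a non-zero critical point of $F_\tau$. If all $d_j=0$, it is a critical point of $f$. If only $d_0\neq0$, then $\ell_0=0$ and $df=-3d_0^2\,d\ell_0\neq0$, which gives a non-zero critical point of $f$ on $\ell_0=0$. The equations $\ell_jd_j=\sqrt{-3}\,d_kd_l$ do not allow exactly one $d_j$ to vanish. If none vanishes, they give $\ell_k\ell_l=-3d_j^2$, and so a non-zero critical point of $f-\ell_0\ell_1\ell_2$. All these cases have been excluded.
\end{proof}

A flip has trace $2$, so $\C^6$ is the irreducible six-dimensional representation of $C_3.A_6$. By \cite{Atlas}, it extends to $C_3.M_{10}$ and to $C_3.A_7$.

\begin{example}[$C_3.M_{10}$]
The group $A_6$ has two classes of six subgroups $A_5$, exchanged by $M_{10}$. Each $A_5$ has constituents of dimensions $1$ and $5$, so it preserves exactly one line of linear forms. These twelve lines are spanned by the $x_j$ and the $h_j$. An element $\sigma\in C_3.M_{10}$ outside $C_3.A_6$ therefore exchanges $\Phi$ with a multiple $\kappa\Psi$, and $\Phi+\kappa\Psi$ is invariant.

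By irreducibility, $\sigma$ preserves the standard Hermitian product. For the induced product with $\langle a^3,b^3\rangle=\langle a,b\rangle^3$, we have $\langle\Phi,\Phi\rangle=6$, $\langle\Phi,\Psi\rangle=6^2$ and $\langle\Psi,\Psi\rangle=6^4$. Hence $\kappa$ is real and $\kappa^2=6^{-3}$. The invariant form is a multiple of $F_{\pm\sqrt6}$, which is smooth by Lemma \ref{lem:pencil}.
\end{example}

\begin{example}[$C_3.A_7$]
The Sylow $3$-subgroup of $C_3.A_7$ is $\He$. On suitable lifts of elements of orders $1,\dots,7$, the character of $\C^6$ takes the values $6,2,0,0,1,2,-1$. So the character of the cubic forms takes the values $56,8,2,0,1,2,0$. The invariants of $C_3.A_6$ and $C_3.A_7$ thus have dimensions
$$\frac{56+45\cdot8+80\cdot2+144}{360}=2,\qquad\frac{56+105\cdot8+350\cdot2+504+210\cdot2}{2520}=1 .$$
Hence $C_3.A_7$ preserves the smooth form $\Phi$ or some $F_\tau$. We show that this $F_\tau$ is smooth as well.

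The two classes of four-groups in $A_6$ are exchanged by $M_{10}$. So we may assume that the group $R$ of even flips maps to the normal four-group of $A_4\subset A_7$. The preimage $\He$ of $\langle(123),(567)\rangle$ normalizes $R$ and acts irreducibly on the span of the $d_j$. A lift of $(567)$ centralizes $R$, so it multiplies the $d_j$ by the three distinct cube roots of unity. By \eqref{eq:pencil} it does the same to the $\ell_j$.

Therefore the $\ell_j$ are independent, and the symmetric form $f$ is a combination of $\sum\ell_j^3$ and $\ell_0\ell_1\ell_2$. Write it in the variables $\sum_j\omega^{jk}\ell_j$, which are $(\tau+3)e$, $\tau u$ and $\tau v$. The three cubes then have equal coefficients, so
$$0=(\tau+6)(\tau+3)^3-(\tau-3)\tau^3=9(2\tau+3)q.$$
If $q=0$, then $F_\tau$ is the determinant of the symmetric matrix with diagonal entries $\ell_j$ and off-diagonal entries $\sqrt{-3}\,d_j$. Its singular locus is a Veronese surface, which is impossible since $A_7\not\subset\PGL(3,\C)$. So $\tau=-\frac32$, and Lemma \ref{lem:pencil} applies.
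\end{example}

\subsection{Reduction to unpartitionable groups}

\begin{proposition}\label{prop:red}
Let $G$ be a smooth group, and take a partition with as many summands as possible. Let $V_1,\dots,V_s$ represent the orbits of summands, and let $r_1,\dots,r_s$ be the lengths of the orbits. Let $G_j\subset\GL(V_j)$ be the image of the stabilizer of $V_j$. Then $G$ is conjugate to a subgroup of $\prod_jG_j\wr S_{r_j}$, and each $G_j$ is an unpartitionable smooth group. No $G_j$ has degree $2$, and those of degree $3$ are conjugate to subgroups of $H$.
\end{proposition}

\begin{proof}
Identify the summands in the orbit of $V_j$ with $V_j$ by means of coset representatives. This gives the inclusion. The group $G_j$ contains $\omega$ and preserves $F_j$. A partition of $G_j$ with several summands could be transported to the whole orbit of $V_j$, and would give a partition of $G$ with more summands. The last assertion follows from (2.3).
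\end{proof}

\section{Automorphism groups of cubic fivefolds}

In this section we bound the unpartitionable groups and deduce Theorem \ref{thm:five}. We treat $2$-groups first, and then the possibilities for $F^*(G)$. Put $c_4=c_5=1$, $c_6=2$, $c_7=4$, and
\begin{align*}
\mathcal A_4&=\{C_8,\ S_5\},\\
\mathcal A_5&=\{C_{16},\ S_5,\ \PSL(2,11),\ C_4\times C_2\},\\
\mathcal A_6&=\{C_{32},\ S_7,\ Y,\ \PGL(2,7),\ \GL(2,3),\ C_4\wr C_2,\ \PSL(2,11)\},\\
\mathcal A_7&=\{C_{64},\ C_{43}\rtimes C_7,\ C_{16}\times C_2,\ C_8\times C_4,\ S_5\times C_4,\ \PSL(2,11)\times C_2\}\cup\mathcal A_6 .
\end{align*}
For each $n$, the group $S_5\times C_{c_n}$ embeds in a member of $\mathcal A_n$.

\begin{theorem}\label{thm:core}
Let $G$ be an unpartitionable smooth group of degree $4\le n\le7$. Then one of the following holds, where the maps in {\rm(ii)} and {\rm(iii)} preserve $Z$:
\begin{enumerate}
\item[(i)] $G=Z\times G_0$, and $G_0$ embeds in a member of $\mathcal A_n$;
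\item[(ii)] $n=6$, and $G$ embeds in $C_{63}\rtimes C_6$, $C_3.M_{10}$, $C_3.A_7$ or $\He\rtimes\SL(2,3)$;
\item[(iii)] $n=6$, and $G$ is isomorphic to a partitionable smooth group of degree $6$.
\end{enumerate}
\end{theorem}

\subsection{$2$-groups}

The following bound holds for all $n$. Sums of the first forms in Example \ref{ex:easy} (which make sense in any number of variables) show that it is sharp.

\begin{proposition}\label{prop:ab}
If $A=C_{2^{e_1}}\times\dots\times C_{2^{e_r}}$ with all $e_j\ge1$ has a faithful smooth representation of dimension $n$, then $\delta(A):=\sum(e_j+1)\le n$.
\end{proposition}

\begin{proof}
We use induction on $|A|$. Choose an involution $z$ with $\dim V^z$ maximal. It is the only involution in the kernel of $A$ on $V^z$. An element of order $4$ in this kernel would have an eigenvalue $\pm i$ but not $-1$. So the kernel is $\langle z\rangle$, and $\delta(A/\langle z\rangle)\le\dim V^z$.

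The difference $\delta(A)-\delta(A/\langle z\rangle)$ is $1$ if $z$ is a square, and $2$ otherwise. So we are done unless $z$ is a reflection and not a square. In that case apply Lemma \ref{lem:refl} to $z$. An element acting trivially on $L_0$ multiplies $x_1$ by some $\lambda$ and $\ell_1$ by $\lambda^{-2}$, and it is determined by $\lambda$. The kernel on $L_0$ is therefore cyclic, hence equal to $\langle z\rangle$. Thus $\delta(A/\langle z\rangle)\le n-2$.
\end{proof}

From now on $n\le7$.

\begin{proposition}\label{prop:nonab}
Let $V$ be a faithful smooth representation of a non-abelian $2$-group $P$. Then $n\ge4$ and $P$ embeds in $D_8\times C_{c_n}$, or $n\ge6$ and $P$ embeds in $C_4\wr C_2$ or $Y$.
\end{proposition}

\begin{proof}
Let $U$ be an irreducible constituent of dimension greater than $1$, and let $P_U$ be the image of $P$ in $\GL(U)$. It contains $-1$, so $\dim U\le3$ and hence $\dim U=2$. In suitable coordinates $x,y$ it is monomial. Its image in $\PGL(U)$ is dihedral of order $2m$, where $m=m(U)\ge2$.

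The equivariant map $V\to\Sym^2U^*$, $v\mapsto(\partial_vF)|U$, has rank at least $2$, since the forms in its image have no common zero other than $0$. This has the following consequences.
\begin{itemize}
\item If $m\ge4$, then $V$ contains the irreducible representation $U'=\langle x^2,y^2\rangle$, and $m(U')=m/2$.
\item If $m=2$, then $\Sym^2U^*$ is a sum of three characters whose ratios have order $2$, and at least two of them occur in $V$. We can choose coordinates so that these two belong to $x^2\pm y^2$.
\end{itemize}
So the sum $L=V^{P'}$ of the one-dimensional constituents, which is smooth, has dimension at least $2$. There cannot be two constituents with $m=2$. Indeed, $P'$ would act on each as $\{\pm1\}$, and some element would act as $-1$ on both. We conclude that
$$V=U\oplus L\ \text{ with }m=2,\qquad\text{or}\qquad V=U\oplus U'\oplus L\ \text{ with }m=4.$$

Suppose $m=2$. The scalars in $P_U$ lie in $\langle i\rangle$, because a scalar of order $8$ would require four eigenvalues of multiplicity at least $2$. Lifts $a,b\in P_U$ of generators of the four-group satisfy $(ab)^2=-a^2b^2$, so one of $a,b,ab$ has square $\pm1$. Hence $\langle i,P_U\rangle$ contains a reflection. In suitable coordinates it is generated by $i$, $\Diag(1,-1)$ and an antidiagonal matrix with entries in $\langle i\rangle$. Thus $P_U$ embeds in $C_4\wr C_2$.

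Suppose $m=4$. Then $\dim L\le3$, so $P$ acts on $L$ through a cyclic group of order at most $4$. Two characters in $L$ with ratio of order $2$ come from $U'$. They cannot both have order $4$, since their square and the trivial character would also occur. So one of them is trivial, and $P$ fixes an element of $\Sym^2U'$. After rescaling, it is $x^4+y^4$ or $x^2y^2$. In the first case $P_U\subseteq C_4\wr C_2$. In the second, the diagonal elements satisfy $ab=\pm1$ and $(a/b)^4=1$, and we can rescale so that an antidiagonal element has entries $\pm1$. Then $P_U\subseteq Y$.

It remains to study the kernel of $P\to P_U$.

\emph{Case 1: $|P_U|\ge16$.} Every smooth subrepresentation containing $U$ has dimension at least $6$. For $m=4$ we saw this above, and for $m=2$ it is the eigenvalue inequality for an element acting on $U$ as $i$. If the kernel is non-trivial, it contains a central involution $z$. Then $U\subseteq V^z$, so $n=7$ and $z$ is a reflection. Lemma \ref{lem:refl} now gives a smooth subrepresentation of dimension $5$ containing $U$, a contradiction. So $P\cong P_U$ and $n\ge6$.

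In the other cases $|P_U|=8$, $m=2$ and $|P'|=2$. The kernel $K$ of $P$ on $L$ contains $P'$ and fixes $x^2\pm y^2$. So it consists of sign changes of $x$ and $y$.

\emph{Case 2: $|K|=4$.} Then $P_U\cong D_8$, and Lemma \ref{lem:refl} applies to the two reflections in $K$. An element that is trivial on $U$ fixes $\ell_1$ and $\ell_2$, so $P$ is faithful on $U\oplus L_0$. As $\dim L_0=n-4$, Proposition \ref{prop:ab} shows that the image of $P$ on $L_0$ embeds in $C_{c_n}$.

\emph{Case 3: $K=P'$.} The non-cyclic group $P/P'$ is faithful on $L$. By Proposition \ref{prop:ab}, either $P/P'\cong C_2^2$ and $n\ge6$, or $P/P'\cong C_4\times C_2$ and $n=7$. In the first case $P\cong P_U$. In the second, lift the generators of $C_4$ and $C_2$ to $a$ and $b$. Then $b^2\in P'=\langle[a,b]\rangle$, and $a^4=1$ because $a^4$ is trivial on both $U$ and $L$. Choose generators $a_0,b_0$ of $D_8$ with $a_0^2=1$ and $b_0$ of the same order as $b$. Then $a\mapsto(a_0,i)$, $b\mapsto(b_0,1)$ embeds $P$ in $D_8\times\langle i\rangle$.
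\end{proof}

\begin{lemma}\label{lem:odd}
Let $Q$ be a $2$-subgroup of a smooth group, and let $t$ be an element of odd order of that group which normalizes $Q$ without centralizing it. Then either $Q\cong Q_8$ and $n\ge6$, or $Q=[Q,t]\times C_Q(t)$ with $[Q,t]\cong C_2^2$ and $C_Q(t)$ cyclic of order dividing $c_n$.
\end{lemma}

\begin{proof}
Suppose that $Q$ is non-abelian, and use the notation of the preceding proof. The subspace $U$ is $t$-stable, and in all three cases the kernel of $Q\to Q_U$ is cyclic. By (2.4)(d), $t$ acts non-trivially on the dihedral image. So $m=2$, and $t$ permutes the three characters of $\Sym^2U^*$ cyclically. They all occur in $L$. An element acting on $U$ as $i$ would thus have the eigenvalues $i,i,-1,-1,-1$, leaving no room for three eigenvalues $1$. So $|Q_U|=8$, and $Q_U\cong Q_8$ because of $t$. We are in Case 3. Since $C_4\times C_2$ has no automorphism of order $3$, we get $Q\cong Q_8$.

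Suppose that $Q$ is abelian. The group $R=[Q,t]$ has no characteristic section of order $2$, so each of its cyclic factors occurs at least twice. By Proposition \ref{prop:ab}, $R$ is $C_2^2$, $C_2^3$ or $C_4^2$. On $C_2^3$ the element $t$ would act with order $7$, and all eight characters would occur in $V$.

On $C_4^2$ it would act with order $3$. Take a $t$-orbit $\chi_1,\chi_2,\chi_3$ of characters of order $4$ in $V$. Their product is $1$, and $\chi_1,\chi_2$ form a basis of the character group. These three characters, their squares and the trivial character fill $V$. The element on which $\chi_1=\chi_2=i$ has the eigenvalues $i,i,-1,-1,-1,1,1$, which is impossible. So $R\cong C_2^2$, and $\delta(C_Q(t))\le n-4$.
\end{proof}

\subsection{Normal $p$-subgroups}

In this subsection and the next, $G$ is as in Theorem \ref{thm:core}, and $F$ is a smooth invariant form.

\begin{proposition}\label{prop:p}
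Let $A\subset G$ be a non-trivial elementary abelian $p$-group with $p\ge5$. Then the non-trivial characters of $A$ in $V$ have multiplicity one and form a single cycle under $\chi\mapsto\chi^{-2}$. Its length $k$ satisfies $(p,k)\in\{(5,4),(11,5),(7,6),(43,7)\}$. If $A$ is normal, then Theorem \ref{thm:core} holds for $G$.
\end{proposition}

\begin{proof}
The first part is as in \cite{GL13}. Multiplicities are constant along a cycle, and the length $k$ of every cycle is the order of $-2$ modulo $p$. For $k=1,\dots,7$, the numbers $|(-2)^k-1|$ are $3,3,9,15,33,63,129$. This gives the list, and $2k>n$ gives the rest.

Let $A$ be normal, and let $x_1,\dots,x_k$ be coordinates on the eigenlines, in cyclic order. The group $G$ permutes these lines by cyclic shifts. So it preserves both $F|V^A$ and the part $\sum a_jx_j^2x_{j+1}$ of $F$. By the proof of Lemma \ref{lem:eig}, all $a_j\ne0$, so we can rescale this part to $K_k$. Both $K_k$ and $F|V^A$ are smooth. As $G$ is unpartitionable, $V^A=0$, and $G$ lies in one of the groups \eqref{eq:loop}. Finally, $C_5\rtimes C_4\subset S_5$ and $C_{11}\rtimes C_5\subset\PSL(2,11)$.
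\end{proof}

\begin{proposition}\label{prop:He}
Theorem \ref{thm:core} holds if $O_3(G)\cong\He$.
\end{proposition}

\begin{proof}
Write $V=W\oplus W\oplus W$ as before Lemma \ref{lem:He}. The first summand is the fixed space of an element of $\He$, so $C_G(\He)$ preserves a smooth binary cubic and embeds in $Z\times S_3$. As $O_3(C_G(\He))=Z$, we get $C_G(\He)=Z\times K$ with $|K|\le2$. If $K=1$, then (ii) holds by Lemma \ref{lem:He}.

Let $|K|=2$. Then $K$ is central, and its eigenspaces $V^+$, $V^-$ are isomorphic irreducible representations of $\He$. The kernel of $G$ on $V^+$ centralizes $\He$, so it is $K$. Thus $G/K\subseteq G_f$, where $f=F|V^+$ is smooth. By (2.3), the Sylow $3$-subgroup of $G$ is normal, and $G/K=\He\rtimes C_r$ with $r\in\{1,2,4\}$.

We claim that $G\cong G/K\times K$. This is clear for $r=1$. Otherwise let $g$ lift a generator of $C_r$. By Schur's lemma, it acts on $V^-$ as a multiple $\lambda$ of its action on $V^+$. Suppose $g^r\ne1$, so that $\lambda^r=-1$.
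\begin{itemize}
\item If $r=2$, the eigenvalues of $g$ are $1,1,-1,\lambda,\lambda,-\lambda$. Here $\lambda$ occurs twice and $\lambda^{-2}$ once.
\item If $r=4$, they are $1,-1,\epsilon,\lambda,-\lambda,\epsilon\lambda$ with $\epsilon=\pm i$. One of $\lambda^{-2}$, $(\epsilon\lambda)^{-2}$ equals $-\epsilon$, which does not occur.
\end{itemize}
So $g^r=1$, and the claim follows. Hence $G$ embeds in $G_f\times C_2\subset G_f\wr C_2$, and (iii) holds.
\end{proof}

\begin{proposition}\label{prop:two}
Theorem \ref{thm:core} holds if $O_3(G)$ is cyclic and $F^*(G)=Q\times O_3(G)$, where $Q=O_2(G)$.
\end{proposition}

\begin{proof}
We begin with two remarks on an element $g$ with $g^3=\omega$, which can exist only for $n=6$. First, a $2$-subgroup $D$ centralizing $g$ has order at most $2$. Indeed, by Lemma \ref{lem:eig} the fixed space of each non-trivial subgroup of $D$ has dimension $3$, so it equals $V^D$. Thus $D$ has at most one involution, and an element of order $4$ would lack the eigenvalue $-1$.

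Second, the transpositions $(12),(34),(56)$ and the map $x\mapsto(x_3,x_4,x_5,x_6,\omega x_1,\omega x_2)$ generate a group $B\cong(C_2^2\rtimes C_9)\times C_2$ preserving the Fermat form. So (iii) holds if $G$ embeds in $B$.

If $O_3(G)\cong C_9$, then $|Q|\le2$, and $G/F^*(G)$ embeds in the group of order $3$ of automorphisms of $C_9$ fixing $Z$. So $G$ is nilpotent, and $G=Q\times C_9$ embeds in $B$. From now on let $O_3(G)=Z$.

If $G=Z\times Q$, then (i) follows from Propositions \ref{prop:ab} and \ref{prop:nonab}. Here we use $D_8\subset S_5$, $C_8\times C_2\subset Y$ and $C_4^2\subset C_4\wr C_2$.

Otherwise $G/QZ$ is a non-trivial subgroup of $\Out(Q)$ with no non-trivial normal $2$-subgroup. By Lemma \ref{lem:odd}, $Q$ is $Q_8$, $C_2^2$, $C_2^3$ or $C_2^2\times C_4$, and $7\nmid|G|$. A subgroup of $\GL(3,2)$ of order prime to $7$ lies in $S_4$. For the other three groups, $\Out(Q)$ maps onto $S_3$ with a $2$-group as kernel. Hence $G/QZ$ is $C_3$ or $S_3$. Let $T$ be a Sylow $3$-subgroup of $G$. It has order $9$, and $QT$ is normal.

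\emph{Case 1: $Q\cong Q_8$.} Here $n\ge6$ and $V=U\oplus L$ with $L$ smooth. The dimensions of $V$ and $L$ are not both divisible by $3$, so $T$ is not cyclic. By Gasch\"utz's theorem, $G=Z\times G_0$. Since $|H^2(S_3,C_2)|=2$, the group $G_0$ is $\SL(2,3)$, $\GL(2,3)$ or the binary octahedral group. We exclude the last.

It acts on $U$ with determinant $1$. The representation $\Sym^2U^*$ is irreducible, so $V=U\oplus\Sym^2U^*\oplus W$ with $\dim W\le2$. The non-trivial characters of $Q$ occur in triples, so $Q$ is trivial on $W$. An element $g$ of order $8$ has the eigenvalues $i,-i,1$ on $\Sym^2U^*$, so it has the eigenvalue $-1$ on $W$. The coset $gQ$ contains an element of order $4$. Its eigenvalues are $i,-i$ on $U$ and $-1,-1,1$ on $\Sym^2U^*$, and they include $-1$ on $W$. This violates the eigenvalue inequality. So (i) holds.

\emph{Case 2: $Q=R\times C$, where $R=[Q,T]\cong C_2^2$ and $C=C_Q(T)\subseteq C_{c_n}$.} Both factors are normal in $G$. The Frattini argument gives $G=R\rtimes N_G(T)$. We have $N_G(T)=T\rtimes D$, where $D$ is a $2$-group containing $C$ with index at most $2$. If $T$ is cyclic, then $D$ centralizes it, because $D$ centralizes $Z$. Then $D=C$ has order at most $2$, and $G$ embeds in $B$.

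If $T$ is not cyclic, then $G=Z\times G_0$ with $G_0=R\rtimes(C_3\rtimes D)$. The natural map $G_0\to R\rtimes\Aut(R)\cong S_4$ has kernel $C$. It suffices to extend $C\hookrightarrow C_{c_n}$ to a homomorphism on $D$, for then $G_0$ embeds in $S_4\times C_{c_n}$ and (i) holds.

We may assume $1\ne C\ne D$, so $c_n\ge2$. Then $P=RD$ is non-abelian and contains $C_2^3$, so it does not embed in $\GL(2,\C)$. By Proposition \ref{prop:nonab}, it embeds in $D_8\times C_{c_n}$. Hence $|P'|=2$, and $P/P'$ has exponent dividing $c_n$. Since $[R,D]\ne1$, we have $P'\subset R$. So $D\cong P/R$ is abelian of exponent dividing $c_n$, and the extension exists.
\end{proof}

\subsection{Groups with a component}

\begin{proposition}\label{prop:comp}
Theorem \ref{thm:core} holds if $G$ has a component $E$.
\end{proposition}

\begin{proof}
As $E$ is perfect, each of its involutions has the eigenvalue $-1$ exactly twice. Suppose that one of them, $z$, is central in $E$. Then $E$ acts on its $(-1)$-eigenspace as $\SL(2,5)$. An element $g$ of order $5$ has an eigenvalue $\xi\neq1$ there. So $zg$ has the eigenvalue $-\xi$, and hence also $(-\xi)^{16}=\xi$. Then $g$ has the eigenvalue $\xi$ twice, contrary to Proposition \ref{prop:p}.

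So $E$ is listed in (2.5). The groups in the second row do not occur:
\begin{itemize}
\item $\PSL(2,13)$ is excluded by Proposition \ref{prop:p};
\item $\PSU(4,2)$ contains $C_2^4$, contrary to Proposition \ref{prop:ab};
\item $A_8$, $\PSL(2,8)$ and ${\rm Sp}(6,2)$ contain $C_2^3\rtimes C_7$, and $\PSU(3,3)$ contains $C_4^2\rtimes C_3$, contrary to Lemma \ref{lem:odd}.
\end{itemize}

An involution of $E$ has the eigenvalue $-1$ at least twice on each non-trivial constituent. Hence $V=U\oplus W$, with $U$ irreducible and $W=V^E$. The order of $E$ has a prime factor $p\ge5$, so $\dim U\ge4$ by Proposition \ref{prop:p}. A second component would act on $U$ by scalars, hence trivially, and $W$ is too small for it. So $E$ is normal.

The group $C_G(E)$ acts on $U$ by a character $\chi$. Since $\dim U>n/2$, the eigenvalue inequality gives $\chi^{-2}=\chi$. Thus $C_G(E)=Z\times K$, where $K$ is the kernel of $G$ on $U$.

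If $E$ is $C_3.A_6$ or $C_3.A_7$, then its centre is $Z$ by Lemma \ref{lem:split}. So $U=V$, $n=6$ and $K=1$. By (2.5), $G$ is $C_3.A_6$, $C_3.M_{10}$ or $C_3.A_7$, and (ii) holds.

Now let $E$ be simple. The group $K$ is faithful on the smooth space $W$, and $O_3(K)=1$ by Lemma \ref{lem:split}. By (2.3), $K$ is a $2$-group. So is $\Out(E)$, and therefore $G=Z\times G_0$ with $G_0/E$ a $2$-group. The map $G_0\to\Aut(E)\times\GL(W)$ is injective. Its first image preserves the character of $U$. By (2.3), its second image is cyclic of order dividing $2^{\dim W-1}$, or trivial if $W=0$. We obtain (i) in each case.
\begin{itemize}
\item If $E=A_5$, then $\dim W\le n-4$, and $G_0$ embeds in $S_5\times C_{c_n}$.
\item If $E=A_7$ or $\PSL(2,7)$, then $\dim U\ge6$, and $G_0$ embeds in $S_7$ or $\PGL(2,7)$.
\item If $E=\PSL(2,11)$, then $\dim U=5$, and the outer automorphism moves the character of $U$. So $G_0=E$, or $n=7$ and $G_0\cong E\times C_2$.
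\item If $E=A_6$, then $\dim U=5$, and its character has stabilizer $S_6$. An element $g\in E$ of order $4$ has the eigenvalues $1,-1,-1,i,-i$ on $U$, so $n\ge6$. If $K$ contained an involution $z$, then $gz$ would have the eigenvalue $-1$ at least three times and $1$ at most twice. So $K=1$, and $G_0$ embeds in $S_6\subset S_7$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
By Propositions \ref{prop:p} and \ref{prop:comp}, we may assume that $F^*(G)=O_2(G)\times O_3(G)$. By Proposition \ref{prop:O3}, either Proposition \ref{prop:He} or Proposition \ref{prop:two} then applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:five}}

Let $G$ be a smooth group of degree $7$. Apply Proposition \ref{prop:red}, and then Theorem \ref{thm:core} to the summand of dimension at least $4$, if there is one. To divide by the scalars, we use $((Z\times A)\times\Gamma)/Z\cong A\times\Gamma$ for a smooth group $\Gamma$, and $C_3\wr S_4=Z\times(C_3^3\rtimes S_4)$. We find that $G/Z$ embeds in a group of the middle column below. The last column gives, in the order of the lists, a group of Theorem \ref{thm:five} containing it.

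\begin{center}
\renewcommand\arraystretch{1.15}
\begin{tabular}{lll}
\hline
dimensions&group containing $G/Z$&No.\\ \hline
$1^7$&$C_3^6\rtimes S_7$&\textbf{1}\\
$3,1^4$&$H\times(C_3^3\rtimes S_4)$&\textbf{2}\\
$3,3,1$&$H\wr C_2$&\textbf{7}\\
$4,1^3$&$A\times(C_3\wr S_3)$, $A\in\mathcal A_4$&\textbf{3}, \textbf{4}\\
$4,3$&$A\times H$, $A\in\mathcal A_4$&\textbf{8}, \textbf{9}\\
$5,1,1$&$A\times(C_3\wr C_2)$, $A\in\mathcal A_5$&\textbf{5}, 4, \textbf{6}, 9\\
$6,1$&$C_3\times A$, $A\in\mathcal A_6$&\textbf{10}, \textbf{13}, \textbf{14}, \textbf{15}, \textbf{17}, 7, 6\\
$6,1$&the groups in Theorem \ref{thm:core}(ii)&\textbf{11}, \textbf{12}, \textbf{16}, \textbf{18}\\
$7$&$A\in\mathcal A_7$&\textbf{19}, \textbf{20}, 5, 8, 9, 6, then as for $\mathcal A_6$\\ \hline
\end{tabular}
\end{center}

The last entry of the sixth row uses $C_4\times C_3\subset H$ and $C_2\times S_3\subset S_5$. Case (iii) of Theorem \ref{thm:core} adds nothing. There $G/Z$ embeds in $\Gamma\cong(\Gamma\times C_3)/Z$ with $\Gamma$ partitionable of degree $6$. The group $\Gamma\times C_3$ has a partition with at least three summands, so it is covered by the first six rows.

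Conversely, each of the numbers $1,\dots,20$ occurs in boldface, and at these entries the group in the middle column is the numbered group itself. It acts faithfully on the fivefold defined by the corresponding sum of forms: cubes of variables, the ternary cubic with stabilizer $H$, and a form from Subsection \ref{ss:ex}. \qed

\begin{remark}
None of the $20$ groups embeds in another. Their Sylow $2$-subgroups are $D_8\times C_2$ (Nos.~1, 4, 13), $D_8\times C_4$ (2, 9), $C_8\times C_2$ (3), $C_{16}\times C_2$ (5), $C_2^3$ (6), $C_4\wr C_2$ (7), $C_8\times C_4$ (8), quasidihedral of order $16$ (12, 17), $Y$ (14), $D_{16}$ (15), $D_8$ (16), $Q_8$ (18), and otherwise cyclic. Comparing these and the orders leaves only
$$4\subset1;\qquad 11\subset1,13,16;\qquad 13,16\subset1;\qquad 17\subset12;\qquad 16\subset13;\qquad 18\subset7.$$
In No.~1, elements of orders $5$ and $7$ have centralizers of orders $90$ and $7$. Nos.~13 and 16 have no element of order $63$, and an involution in No.~12 has a centralizer of order $48$. This excludes the first four items. No.~16 is perfect and larger than the commutator subgroup of No.~13. Finally, No.~7 has a normal Sylow $3$-subgroup and No.~18 does not.
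\end{remark}

\section{Automorphism groups of cubic fourfolds}

Theorem \ref{thm:core} does not assume that $Z$ is a direct factor of $G$. So it applies to fourfolds as it stands.

\begin{proof}[Proof of Theorem \ref{thm:four}]
For a smooth group $G$ of degree $6$, Proposition \ref{prop:red} and Theorem \ref{thm:core} give the following table. The numbers now refer to Theorem \ref{thm:four}.
\begin{center}
\renewcommand\arraystretch{1.15}
\begin{tabular}{lll}
\hline
dimensions&group containing $G/Z$&No.\\ \hline
$1^6$&$C_3^5\rtimes S_6$&\textbf{1}\\
$3,1^3$&$(H\times(C_3\wr S_3))/Z$&\textbf{2}\\
$3,3$&$(H\wr C_2)/Z$&\textbf{7}\\
$4,1,1$&$A\times(C_3\wr C_2)$, $A\in\mathcal A_4$&\textbf{3}, \textbf{4}\\
$5,1$&$C_3\times A$, $A\in\mathcal A_5$&\textbf{5}, 4, \textbf{6}, 3\\
$6$&$A\in\mathcal A_6$&\textbf{8}, \textbf{11}, \textbf{12}, \textbf{13}, \textbf{14}, 7, 6\\
$6$&$C_{21}\rtimes C_6$, $M_{10}$, $A_7$, $C_3^2\rtimes\SL(2,3)$&\textbf{9}, \textbf{10}, 11, \textbf{15}\\ \hline
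\end{tabular}
\end{center}
Case (iii) of Theorem \ref{thm:core} is covered by the first five rows. The boldface entries are realized as before, and they include all $15$ groups.
\end{proof}

\begin{remark}
In degree $5$, the possible dimensions are $(1^5)$, $(3,1,1)$, $(4,1)$ and $(5)$. They give the six groups $C_3^4\rtimes S_5$, $H\times S_3$, $C_{24}$, $C_3\times S_5$, $C_{16}$ and $\PSL(2,11)$ found by Wei--Yu \cite{WY20} for cubic threefolds.
\end{remark}

\end{document}
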